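\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Fix}{Fix}

\title{Relative C*-simplicity from a single averaging estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ursu proved that a normal subgroup is plump if and only if it is relatively C*-simple, and gave eight further equivalent conditions. His proof builds on the main structure theorems for C*-simple groups. We give a short proof of all ten equivalences that uses neither these theorems nor injective envelopes. One Powers-type estimate does the work: it is applied to $\lambda_t$ when $t$ moves an open subset of a boundary off itself, and to $1-\lambda_t$ when $t$ fixes an open subset pointwise.
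\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of main results}

In what follows, $G$ is a discrete group of any cardinality and $N$ is a normal subgroup with centralizer $C_G(N)$. A $G$-space is a nonempty compact Hausdorff space on which $G$ acts by homeomorphisms. We write $C^*_\lambda(G)$ for the reduced group C*-algebra, $\tau_\lambda$ for its canonical trace, and $C(Y) \rtimes_\lambda G$ for the reduced crossed product of a $G$-space $Y$. The corresponding algebras of subgroups are viewed as subalgebras. An \emph{$N$-average} is a map of the form
\[ \Theta(a) = \frac{1}{m} \sum_{j=1}^m \lambda_{s_j} a \lambda_{s_j}^*, \qquad s_1, \dots, s_m \in N. \]

A group is C*-simple when its reduced C*-algebra is simple. Kalantar and Kennedy \cite{KK17} and Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO17} characterized this property through the action on the Furstenberg boundary. Haagerup \cite{Haa16} and Kennedy \cite{Ken20} characterized it through Powers' averaging property, and Kennedy also through amenable subgroups. Ursu \cite{Urs22} extended all of this to the pair $N \triangleleft G$. His results involve the following notions, the first of which is due to Amrutam \cite{Amr21}.

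\begin{definition}
The subgroup $N$ is \emph{plump} in $G$ if, given a finite set $F \subseteq G \setminus \set{e}$ and $\varepsilon > 0$, some $N$-average $\Theta$ satisfies $\norm{\Theta(\lambda_t)} < \varepsilon$ for all $t \in F$.
\end{definition}

\begin{definition}
Let $B \subseteq A$ be a unital inclusion of C*-algebras. Then $B$ is \emph{relatively simple} in $A$ if a unital completely positive map $A \to B(\mathcal{H})$, $\mathcal{H} \neq 0$, is faithful whenever its restriction to $B$ is a *-homomorphism. When this holds for $C^*_\lambda(N) \subseteq C^*_\lambda(G)$, one calls $N$ \emph{relatively C*-simple} in $G$.
\end{definition}

\begin{definition}
Let $N$ act by conjugation on the compact space $\Sub(G) \subseteq 2^G$ of subgroups. A subgroup $K$ is \emph{$N$-residually normal} if $\set{e}$ is not in the closure of its orbit, that is, if some finite $F \subseteq G \setminus \set{e}$ meets $sKs^{-1}$ for every $s \in N$. An \emph{$N$-uniformly recurrent subgroup} is a minimal nonempty closed $N$-invariant subset of $\Sub(G)$. It is \emph{amenable} if its members are, and \emph{nontrivial} if it differs from $\set{\set{e}}$.
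\end{definition}

The next statement combines Theorems 1.3, 1.6 and 1.9 of \cite{Urs22}. The boundary $\partial_F N$ and its $G$-action are recalled in Section~\ref{sec:boundary}.

\begin{theorem}[Ursu]
\label{thm:main}
For $N \triangleleft G$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $N$ is plump in $G$.
\item $G$ acts freely on $\partial_F N$.
\item Some $G$-space is $G$-minimal, $N$-strongly proximal and $G$-topologically free.
\item $N$ is C*-simple and $C_G(N)$ is trivial.
\item $G$ is C*-simple and $C_G(N)$ is trivial.
\item $N$ is relatively C*-simple in $G$.
\item $C^*_\lambda(N)$ is relatively simple in $C(\partial_F N) \rtimes_\lambda G$.
\item $C(\partial_F N) \rtimes_\lambda N$ is relatively simple in $C(\partial_F N) \rtimes_\lambda G$.
\item No amenable subgroup of $G$ is $N$-residually normal.
\item $G$ has no nontrivial amenable $N$-uniformly recurrent subgroup.
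\end{enumerate}
\end{theorem}

The proof in \cite{Urs22} takes the case $N = G$ as known. It also uses the theorem on normal subgroups \cite[Theorem~1.4]{BKKO17}, Amrutam's criteria for plumpness, and the equivariant injectivity of $C(\partial_F N)$. Later work of R{\o}rdam \cite{Ror21} and of B\'edos and Omland \cite{BO23} added C*-irreducibility to the list. The closest later treatment is that of Li and Scarparo \cite[Section~3]{LS22}, who handle several of the conditions for commensurated subgroups. Their argument is brief, but it too starts from the characterizations in \cite{BKKO17} and \cite{Ken20}.

We prove Theorem~\ref{thm:main} without quoting any result about C*-simplicity. The outside inputs are three classical facts of topological dynamics, stated in Proposition~\ref{prop:classical}, and textbook C*-algebra theory. In particular, the case $N = G$ is proved along with the rest.

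The idea is that averaging over $N$ can be made to see only the corner of an operator that lies over a given open subset of a boundary (Lemma~\ref{lem:average}). If the action is free, this gives all the other conditions. If $t \neq e$ has a fixed point in $\partial_F N$, it gives an average $b$ of conjugates of $\lambda_t$ that acts on $\ell^2(\partial_F N)$ almost as the identity, and this construction refutes the other conditions. For (4) and (5), the point is that $b^*b$ lies in $C^*_\lambda(N)$ even when $b$ does not.

\begin{remark}
Several ingredients are borrowed. The lemmas of Section~\ref{sec:prelim} are known, and are proved for completeness. The estimate in Lemma~\ref{lem:average} is a form of Powers' argument \cite{Pow75}, whose use in crossed products goes back to \cite{HS86}; see also \cite{AK20}. Obtaining averages from strong proximality by the Hahn--Banach theorem is the idea of \cite{Haa16, Ken20}, developed further in \cite{KKLRU21}. We apply it to one continuous function instead of to the group C*-algebra. Averaging a positive element to an invertible one is central in \cite{Ror21, BS26}. Testing C*-simplicity on the permutation representation of a boundary orbit comes from \cite[Section~3]{BKKO17}; see also \cite{KS21}. What we have not found elsewhere is the proof of Proposition~\ref{prop:fixed}, in particular the argument with $b^*b$, which takes the place of \cite[Theorem~1.4, Lemmas~5.1 and~5.3]{BKKO17}.
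\end{remark}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Boundary theory}
\label{sec:boundary}

Let $P(Y)$ denote the Radon probability measures on $Y$, with the weak* topology. An $N$-space $Y$ is \emph{minimal} if all orbits are dense, and \emph{strongly proximal} if every orbit closure in $P(Y)$ contains a point mass. It is an \emph{$N$-boundary} if both hold, in which case every orbit closure in $P(Y)$ contains every point mass. The \emph{Furstenberg boundary} $\partial_F N$ is the $N$-boundary that maps continuously and equivariantly onto all others \cite[Proposition~4.6]{Fur73}. An action is \emph{topologically free} if the fixed point set $\Fix(t)$ has empty interior for each $t \neq e$. The stabilizer of a point $y$ in a group $H$ is denoted by $H_y$.

From now on, we write $X = \partial_F N$.

\begin{proposition}
\label{prop:classical}
The following hold.
\begin{enumerate}[\upshape(a)]
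\item If $N$ acts by affine homeomorphisms on a nonempty compact convex subset of a locally convex space, then this set contains an $N$-boundary, and so receives a continuous equivariant map from $X$ \cite[Theorem~III.2.3]{Gla76}.
\item The only continuous $N$-equivariant map $X \to P(X)$ is $x \mapsto \delta_x$ \cite[Proposition~4.2]{Fur73}.
\item There is exactly one action of $G$ on $X$ by homeomorphisms that extends the action of $N$ \cite[Lemma~20]{Oza14}.
\end{enumerate}
\end{proposition}

Part (c) serves only to give meaning to Theorem~\ref{thm:main}. The next lemma can be found in \cite[Section~2]{BKKO17}, and the last step of its proof is Frol\'ik's \cite{Fro71}.

\begin{lemma}
\label{lem:boundary}
Every stabilizer $N_x$, $x \in X$, is amenable. If $t \in G$ fixes a point of $X$, then $\Fix(t)$ has nonempty interior.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:classical}(a) gives a continuous equivariant map $x \mapsto \nu_x$ from $X$ to the state space of $\ell^\infty(N)$. The group $N_x$ acts freely on $N$ and preserves the mean $\nu_x$, so it is amenable.

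Fix $x_0 \in X$ and define a unital positive $N$-equivariant map $\Phi : \ell^\infty(X) \to C(X)$ by $\Phi(f)(x) = \nu_x(s \mapsto f(sx_0))$. By Proposition~\ref{prop:classical}(b), $\Phi$ is the identity on $C(X)$. If $U$ is open and $x \in U$, there is a continuous $f \leq 1_U$ with $f(x) = 1$, so $\Phi(1_U)(x) = 1$. By continuity, $\Phi(1_U) = 1$ on $\overline{U}$. Since $\Phi(1_U) + \Phi(1_V) \leq 1$ for disjoint $U$ and $V$, disjoint open sets have disjoint closures.

Suppose that $\Fix(t)$ has empty interior. By Zorn's lemma, take an open set $U$ that is maximal subject to $U \cap tU = \emptyset$. Then $U \cup tU \cup t^{-1}U$ is dense. Otherwise its complement would contain a nonempty open $V$ with $V \cap tV = \emptyset$, and we could enlarge $U$ to $U \cup V$. A fixed point of $t$ would therefore lie in $\overline{U} \cap t\overline{U}$, which is empty.
\end{proof}

\subsection{Permutation representations}

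Let $Y$ be a $G$-space and $M \leq G$ a subgroup. Treating $Y$ as a discrete set, represent the algebraic crossed product on $\ell^2(Y \times G/M)$ by
\[ \pi_M(f\lambda_g)\, \delta_{(y,hM)} = f(gy)\, \delta_{(gy,ghM)}. \]
For $M = \set{e}$, this is the usual regular representation after the change of variables $(y,h) \mapsto (hy,h)$. We may thus regard $C(Y) \rtimes_\lambda G$ as acting faithfully on $\ell^2(Y \times G)$. Its canonical faithful conditional expectation onto $C(Y)$ is denoted by $E$.

\begin{lemma}
\label{lem:rep}
If $K \leq G_y$ is amenable, then $f\lambda_g \mapsto f(y) 1_K(g)$ extends to a state on $C(Y) \rtimes_\lambda G$. If $M_y$ is amenable for all $y \in Y$, then $\pi_M$ extends to a representation of $C(Y) \rtimes_\lambda G$.
\end{lemma}

\begin{proof}
Let $(F_i)$ be a F{\o}lner net in $K$, and let $\xi_i \in \ell^2(Y \times G)$ be the normalized indicator function of $\set{y} \times F_i$. Then
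\[ \langle f\lambda_g \xi_i, \xi_i \rangle = f(y)\, \frac{|gF_i \cap F_i|}{|F_i|} \longrightarrow f(y) 1_K(g), \]
which proves the first claim. Each $G$-orbit in $Y \times G/M$ contains a point $(y,M)$, and the vector state of $\delta_{(y,M)}$ is the state above with $K = M_y$. So $\pi_M$ is a direct sum of GNS representations of such states.
\end{proof}

\section{Proof of main results}

We begin with the estimate on which both directions rest.

\begin{lemma}
\label{lem:average}
Let $Y$ be an $N$-boundary, $U \subseteq Y$ a nonempty open set, and $\varepsilon > 0$. There are $s_1, \dots, s_m \in N$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item Each point of $Y$ lies in $s_jU$ for all but at most $\varepsilon m$ indices $j$.
\item Let $Z$ be an $N$-set with an equivariant map $q : Z \to Y$. Let $u$ be the permutation representation on $\ell^2(Z)$, and $P$ the projection onto $\ell^2(q^{-1}(U))$. Then, for all $T \in B(\ell^2(Z))$,
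\[ \Big\| \frac{1}{m} \sum_{j=1}^m u_{s_j} T u_{s_j}^* \Big\| \leq \norm{PTP} + 2\sqrt{\varepsilon} \norm{T}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y \in U$ and a continuous $f : Y \to [0,1]$ with $f(y) = 0$ and $f = 1$ off $U$. The norm-closed convex hull of the translates $sf$, $s \in N$, contains $0$. If not, the Hahn--Banach theorem would give a real measure $\mu$ with $1 \leq \mu(sf) \leq |\mu|(sf)$ for all $s \in N$. This is impossible, because the orbit closure of $|\mu|/\norm{\mu}$ contains $\delta_y$. Allowing repetitions, we obtain $s_1, \dots, s_m$ with $\frac{1}{m} \sum_j s_j f \leq \varepsilon$. As $s_j f = 1$ off $s_jU$, this proves (a).

Write $\Theta(T)$ for the average in (b), and put $Q = 1 - P$. By (a), $\Theta(Q) \leq \varepsilon$. For any operator $S$, the Schwarz inequality for the unital completely positive map $\Theta$ gives
\[ \norm{\Theta(SQ)}^2 \leq \norm{\Theta(QS^*SQ)} \leq \varepsilon \norm{S}^2. \]
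Taking adjoints gives the same bound for $\Theta(QS)$. Now use $T = PTP + PTQ + QT$.
\end{proof}

The first application concerns elements that move open sets off themselves.

\begin{proposition}
\label{prop:free}
Let $Y$ be a topologically free $G$-space that is an $N$-boundary. Then $N$ is plump in $G$, and every nonzero positive $a \in C(Y) \rtimes_\lambda G$ has an invertible $N$-average.
\end{proposition}

\begin{proof}
Let $F \subseteq G \setminus \set{e}$ be finite and $V \subseteq Y$ nonempty and open. Shrinking $V$ once for each element of $F$, we find a nonempty open $U \subseteq V$ with $tU \cap U = \emptyset$ for all $t \in F$. Apply Lemma~\ref{lem:average} with $Z = Y \times G$ and $q$ the first coordinate. Since $P\lambda_tP = 0$, we get $\norm{\Theta(\lambda_t)} \leq 2\sqrt{\varepsilon}$ for all $t \in F$. So $N$ is plump.

For the second claim, scale $a$ so that $\norm{E(a)} = 1$. Choose $F$ and $f_t \in C(Y)$ with
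\[ \Big\| a - E(a) - \sum_{t \in F} f_t\lambda_t \Big\| < \frac14, \]
and take $V = \set{y : E(a)(y) > 3/4}$ above. Then $Pf_t\lambda_tP = 0$ for $t \in F$, and $\norm{P(1 - E(a))P} \leq 1/4$. Hence $\norm{P(1-a)P} \leq 1/2$. For small $\varepsilon$, the lemma gives $\norm{1 - \Theta(a)} < 1$.
\end{proof}

The second application concerns elements that fix open sets.

\begin{proposition}
\label{prop:fixed}
Suppose that $t \in G \setminus \set{e}$ fixes a point of $X$. Then:
\begin{enumerate}[\upshape(a)]
\item Some amenable subgroup of $G$ is $N$-residually normal.
\item There is a unital completely positive map $\phi : C(X) \rtimes_\lambda G \to B(\ell^2(X))$ that is a *-homomorphism on $C(X) \rtimes_\lambda N$ and is not faithful on $C^*_\lambda(G)$.
\item If $N$ or $G$ is C*-simple, then $t \in C_G(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M = \langle N, t \rangle$. For each $x \in X$, the group $N_x$ is amenable by Lemma~\ref{lem:boundary}, and $M_x/N_x$ embeds in the cyclic group $M/N$. So $M_x$ is amenable, and $\pi_M$ is a representation of $C(X) \rtimes_\lambda G$ by Lemma~\ref{lem:rep}. Let $\phi$ be its compression to $\ell^2(X \times \set{M}) = \ell^2(X)$. This subspace is invariant under $C(X)$ and $M$, so $\phi$ is a *-homomorphism on $C(X) \rtimes_\lambda M$. For $g \in M$, the operator $\phi(\lambda_g)$ is the permutation $\delta_x \mapsto \delta_{gx}$.

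The interior $U$ of $\Fix(t)$ is nonempty by Lemma~\ref{lem:boundary}. Apply Lemma~\ref{lem:average} with $Y = Z = X$, $\varepsilon = 1/200$ and $T = 1 - \phi(\lambda_t)$. Here $TP = 0$ and $\norm{T} \leq 2$. Setting $t_j = s_j t s_j^{-1} \in M \setminus \set{e}$, we obtain
\begin{equation}
\label{eq:b}
\norm{1 - \phi(b)} < \frac13, \qquad \text{where } b = \frac{1}{m} \sum_{j=1}^m \lambda_{t_j}.
\end{equation}

(a) The sets $s_jU$ cover $X$, so every point is fixed by some $t_j$. Thus, for $x \in X$ and $s \in N$, the group $sM_xs^{-1} = M_{sx}$ meets $\set{t_1, \dots, t_m}$. So the amenable group $M_x$ is $N$-residually normal.

(b) We have $\norm{1-b} \geq \tau_\lambda(1-b) = 1$. By \eqref{eq:b}, the *-homomorphism $\phi|_{C^*_\lambda(M)}$ is not isometric, so it annihilates a nonzero positive element.

(c) Under either hypothesis, $\pi_M$ is injective on $C^*_\lambda(N)$. Since $N$ is normal and contained in $M$, it acts trivially on $G/M$. So $\pi_M(a) = \phi(a) \otimes 1$ for $a \in C^*_\lambda(N)$, and $\phi$ is isometric on $C^*_\lambda(N)$.

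Collect equal terms to write $b = \sum_g b_g \lambda_g$, with $b_g \geq 0$ and $\sum_g b_g = 1$. All the $t_j$ lie in the coset $tN$, so $b^*b \in C^*_\lambda(N)$. Using \eqref{eq:b} and $\norm{\phi(b)} \leq 1$, we get
\[ 1 - \max_g b_g \leq 1 - \sum_g b_g^2 = \tau_\lambda(1 - b^*b) \leq \norm{1 - b^*b} = \norm{1 - \phi(b)^*\phi(b)} < \frac23. \]
Hence $b_g > 1/3$ for some conjugate $g$ of $t$. If $g$ moved a point $x$, we would have $\langle \phi(b)\delta_x, \delta_x \rangle \leq 1 - b_g < 2/3$, contrary to \eqref{eq:b}. So $g$, and therefore $t$, acts trivially on $X$. For $s \in N$ this gives $\phi(\lambda_{tst^{-1}}) = \phi(\lambda_s)$. As $\phi$ is injective on $C^*_\lambda(N)$, we conclude that $tst^{-1} = s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:fixed}, each of (4)--(9) implies (2): use part (c) for (4) and (5), part (b) for (6)--(8), and part (a) for (9).

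$(2) \implies (3)$ Take the space $X$.

$(3) \implies (1)$ Let $Y$ be as in (3). As in \cite[Lemma~3.2]{Urs22}, we check that $Y$ is $N$-minimal. Strong proximality, applied to the measures $\frac12(\delta_y + \delta_z)$, shows that any two nonempty closed $N$-invariant sets meet. So there is exactly one $N$-minimal subset. It is $G$-invariant by normality, and therefore equals $Y$. Now apply Proposition~\ref{prop:free}.

$(1) \implies (9)$ Suppose that $K$ is amenable and that a finite set $F \subseteq G \setminus \set{e}$ meets every $N$-conjugate of $K$. Lemma~\ref{lem:rep}, with $Y$ a point, gives a state $\omega$ on $C^*_\lambda(G)$ with $\omega(\lambda_g) = 1_K(g)$. Then $\sum_{t \in F} \omega(\lambda_{sts^{-1}}) \geq 1$ for all $s \in N$. Hence $\sum_{t \in F} \norm{\Theta(\lambda_t)} \geq 1$ for every $N$-average $\Theta$, and $N$ is not plump.

$(2) \implies (4), (5)$ We already know that (2) implies (1). This forces $C_G(N) = \set{e}$, because $\Theta(\lambda_t) = \lambda_t$ for $t \in C_G(N)$. A nonzero ideal of $C^*_\lambda(N)$ or $C^*_\lambda(G)$ contains a nonzero positive element together with all its $N$-averages. By Proposition~\ref{prop:free}, it contains an invertible element.

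$(2) \implies (6), (7), (8)$ Let $\psi$ be a unital completely positive map on $C^*_\lambda(G)$ or on $C(X) \rtimes_\lambda G$ that is a *-homomorphism on $C^*_\lambda(N)$. For $s \in N$, the unitary $\lambda_s$ lies in the multiplicative domain of $\psi$. So $\psi(a) = 0$ implies $\psi(\Theta(a)) = 0$ for every $N$-average $\Theta$. If $a$ is nonzero and positive, Proposition~\ref{prop:free} gives $\Theta(a) \geq c1$ for some $\Theta$ and some $c > 0$, and so $\psi(a) \neq 0$. This proves (6) and (7), and (7) implies (8) by definition.

$(9) \iff (10)$ This is formal, as in \cite{Ken20, Urs22}. A nontrivial $N$-uniformly recurrent subgroup cannot contain the fixed point $\set{e}$, so its members are $N$-residually normal. Conversely, the orbit closure of an amenable $N$-residually normal subgroup $K$ contains a minimal set, which avoids $\set{e}$. Its members are amenable, since each of their finitely generated subgroups lies in a conjugate of $K$.
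\end{proof}

Two of the results used in earlier proofs now come out as consequences.

\begin{remark}
A C*-simple group has trivial center, because a simple unital C*-algebra has only scalars in its center. So for $N = G$, condition (4) is just C*-simplicity, and we recover the characterizations of \cite{KK17, BKKO17, Haa16, Ken20} mentioned in the introduction.
\end{remark}

\begin{remark}
Suppose that $G$ is C*-simple and that $t \in N \setminus \set{e}$ fixes a point of $X$. The proof of Proposition~\ref{prop:fixed}(c) shows that $\phi(\lambda_t) = 1$ and that $\phi$ is injective on $C^*_\lambda(N)$, which is absurd. So $N$ acts freely on $X$, and is C*-simple by the preceding remark. This is the part of \cite[Theorem~1.4]{BKKO17} saying that C*-simplicity passes to normal subgroups.
\end{remark}

\section{Examples}

We close with one illustration of each half of the argument.

\begin{example}
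Let $N = G = \F_2 = \langle r, t \rangle$ act on the space $Y$ of infinite reduced words, and let $U$ consist of the words that begin with $r^{\pm 1}$. The sets $Y \setminus r^jU$, $j = 1, \dots, m$, are pairwise disjoint, so $s_j = r^j$ satisfies Lemma~\ref{lem:average}(a) with $\varepsilon = 1/m$. Since $tU \cap U = \emptyset$, the estimate in that lemma becomes Powers' inequality
\[ \Big\| \frac{1}{m} \sum_{j=1}^m \lambda_{r^j t r^{-j}} \Big\| \leq \frac{2}{\sqrt{m}}. \]
\end{example}

\begin{example}
Let $G = \F_2 \times \F_2$, with $N$ the first factor. The second factor commutes with $N$, so it acts trivially on $X$ by Proposition~\ref{prop:classical}(b). As this factor is nonamenable, the permutation representation of $G$ on $\ell^2(X)$ does not extend to $C^*_\lambda(G)$. This is why Proposition~\ref{prop:fixed} works with $M = \langle N, t \rangle$ instead of $G$. For $t \neq e$ in the second factor, the element $b$ in \eqref{eq:b} is $\lambda_t$ itself.
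\end{example}

\end{document}
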